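\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{xtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\bz}{\mathbf{z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bo}{\mathbf{1}}
\newcommand{\ox}{\overline{x}}
\newcommand{\oy}{\overline{y}}
\newcommand{\oz}{\overline{z}}
\newcommand{\ov}{\overline{v}}
\newcommand{\oxi}{\overline{\xi}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\corr}{\operatorname{cor}}

\title{Lattice paths with an infinite group counted by diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

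\begin{document}
\begin{abstract}
A lattice path model in an orthant is expected to have D-finite generating functions only when a certain group attached to it is finite. We show that this is false for the series counting walks by length, in every dimension $d\geq4$, even for unweighted small steps that do not lie in a half-space. The failure is typical: as $d$ grows, almost every model with a D-finite counting series has an infinite group. From dimension five on, the counting series can be the diagonal of a rational function while the excursions have an irrational exponent. In the quarter plane, with large weighted steps, it can be algebraic while the orbit is infinite. These results come from a version of the reflection principle which imposes conditions only on some projections of the step set, and which also gives explicit asymptotics.
\end{abstract}
\maketitle

\section{Introduction}

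The classification of walks confined to an orthant is organized around a group of birational maps, which Bousquet-M\'elou and Mishna~\cite{BM10} brought into enumeration. For small steps in the quarter plane, the generating function by length and endpoint is D-finite\footnote{A univariate series is D-finite when it solves a non-trivial linear differential equation with polynomial coefficients. A multivariate series is D-finite when this holds in each variable.} exactly when the group is finite; see~\cite{BM10,MR09,KR12,BRS14} and the account in~\cite{BBM21}. The same dichotomy is expected for the \emph{counting series}, which records only the length, and this agrees with the computations of Bostan and Kauers~\cite{BK09}. The group has therefore become the first test applied to a model in dimension three~\cite{BBKM16,KW17}, in dimension four~\cite{BHK21} and in general dimension~\cite{GHR25,EHR25}. For large steps its role is played by an orbit~\cite{BBM21}. It is suspected that a finite group is not sufficient for D-finiteness in dimension three~\cite{BBKM16}. In the other direction, to our knowledge no non-degenerate model with an infinite group and a D-finite counting series has been found.

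There is a good reason for this. The standard route to D-finiteness is a signed sum over a finite group, as in the reflection principle of Gessel and Zeilberger~\cite{GZ92}, and such a sum is the diagonal of a rational function. Melczer and Mishna~\cite{MM16} followed this route for step sets that are symmetric in every coordinate, and obtained diagonal expressions and explicit asymptotics in all dimensions. They asked about other Weyl chambers, beginning with $A_2$, and about the relation between D-finite models and diagonals in general.

We show here that the counting series needs much less symmetry than the group provides. It is enough that three projections of a pair of coordinates agree. The pair can then be \emph{folded} into a single coordinate, whatever the group may be.

The folding identity has several ancestors. Tandem walks, which are the walks in the $A_2$ chamber with three steps, are counted by the Motzkin numbers~\cite{Re81}. Their counting series from an arbitrary starting point has a product form~\cite{Ku09,MP15}. Courtiel, Elvey Price and Marcovici~\cite{CEM21} proved that the count is unchanged if the three steps are reversed at any prescribed times, and Coquereaux and Zuber~\cite{CZ11} found a related sum rule for tensor products. Algebraic counting series for tandem walks with large steps appear in~\cite{BFR20}. Doumerc and O'Connell~\cite{DO05} wrote the survival probability in a Weyl chamber, for a process invariant under the Weyl group, as a signed sum of survival probabilities in lower dimension. Our identity has the shape of theirs. What is new is that invariance is not assumed, and the consequences that this has for the classification. The simplest of our examples could also be counted using~\cite{CEM21}.

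\subsection{Models and their groups}
Write $\oz=1/z$, $\bz=(z_1,\dots,z_d)$ and $\bz^{\bs}=z_1^{s_1}\cdots z_d^{s_d}$. A \emph{model} is a Laurent polynomial $S(\bz)=\sum_{\bs}w_{\bs}\bz^{\bs}$ with non-negative coefficients. Its \emph{steps} are the $\bs$ with $w_{\bs}>0$, the weight of a walk is the product of the weights of its steps, and $|S|=S(\bo)$. The \emph{complete generating function} $Q(\bz,t)$ counts walks that start at the origin and stay in $\mathbb{N}^d$, by endpoint and length. Its specializations
\[ Q(\bo,t)=\sum_{n\ge0}s_nt^n \qquad\text{and}\qquad Q(\mathbf{0},t)=\sum_{n\ge0}e_nt^n \]
are the \emph{counting series} and the \emph{excursion series}.

A model is \emph{non-singular} if its steps lie in no closed half-space whose boundary contains the origin. It is \emph{non-degenerate} if, in addition, some walk from the origin stays in $\mathbb{N}^d$ and ends at a point with all coordinates positive. These conditions exclude models that are confined near the boundary or are really of lower dimension. Steps in $\{-1,0,1\}^d$ are \emph{small}. We write $\mM_d$ for the set of non-degenerate models whose steps are small, non-zero and of weight one.

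For a non-singular model with small steps, write $S=z_kA_k^++A_k^0+\oz_kA_k^-$, where the coefficients do not involve $z_k$. The involution $\sigma_k$ replaces $z_k$ by $\oz_kA_k^-/A_k^+$ and fixes the other variables. It preserves $S$. The \emph{group} of the model is generated by $\sigma_1,\dots,\sigma_d$.

\subsection{Main results}
Our first result combines Theorems~\ref{thm:four} and~\ref{thm:five}.

\begin{xtheorem}
For every $d\geq4$ there is a model in $\mM_d$ whose counting series is the diagonal of a rational function, although its group is infinite and its complete generating function is not D-finite. For $d\geq5$ the model can be chosen so that its excursion series is not D-finite.
\end{xtheorem}

\begin{example}\label{ex:main}
The four-dimensional model with twelve steps
\[ S=(x+\ox y+\oy)(z_1z_2+\oz_1z_2+z_1\oz_2)+(\ox+x\oy+y)\,\oz_1\oz_2 \]
has an infinite group, and its complete generating function is not D-finite. With $M_n$ the $n$th Motzkin number, its counting sequence is
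\[ s_n=M_n\binom{n}{\lfloor n/2\rfloor}^2=1,\,1,\,8,\,36,\,324,\,2100,\,20400,\dots \]
\end{example}

The second result, Theorem~\ref{thm:most}, says that such models are the rule in high dimension.

\begin{xtheorem}
Among the models in $\mM_d$ with a D-finite counting series, the proportion having a finite group tends to $0$ as $d\to\infty$. More precisely, at least $2^{3^{d-2}}$ models in $\mM_d$ have a counting series which is the diagonal of a rational function, while only $2^{o(3^d)}$ have a finite group.
\end{xtheorem}

The third, Theorem~\ref{thm:plane}, shows that large steps bring the phenomenon down to the plane.

\begin{xtheorem}
There are non-degenerate models in the quarter plane, with seven steps and positive integer weights, whose counting series is algebraic, whose orbit is infinite and whose excursion series is not D-finite.
\end{xtheorem}

\subsection{Organization of the paper}
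Section~\ref{sec:fold} proves the folding identity and derives from it a diagonal expression and an asymptotic formula. Section~\ref{sec:group} recalls a necessary condition for the group to be finite, and uses it to bound the number of models with a finite group. Sections~\ref{sec:inf} and~\ref{sec:exc} construct the models with small steps, and Section~\ref{sec:large} those with large steps. Section~\ref{sec:conc} describes what remains open.

\section{Deriving a diagonal expression by folding}\label{sec:fold}

\subsection{A recurrence in the starting point}
It is convenient to translate the orthant to $\PP^d$, where $\PP=\{1,2,\dots\}$. Let $u_S(\bp,n)$ be the total weight of the walks of length $n$ that start at $\bp$ and stay in $\PP^d$. Thus $u_S(\bp,n)=0$ for $\bp\notin\PP^d$, and $s_n=u_S(\bo,n)$.

\begin{lemma}\label{lem:rec}
Suppose that a function $f$ satisfies, for all $\bp\in\PP^d$ and $n\geq0$,
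\begin{enumerate}
\item $f(\bp,0)=1$;
\item $f(\bp,n+1)=\sum_{\bs}w_{\bs}f(\bp+\bs,n)$;
\item $f(\bp+\bs,n)=0$ for every step $\bs$ with $\bp+\bs\notin\PP^d$.
\end{enumerate}
Then $f(\bp,n)=u_S(\bp,n)$ for all $\bp\in\PP^d$ and $n\geq0$.
\end{lemma}
\begin{proof}
Decompose a walk at its first step, and use induction on $n$.
\end{proof}

\subsection{The folding identity}
Let $d=2b+a$, and split the variables into $b$ \emph{pairs} $(x_1,y_1),\dots,(x_b,y_b)$ and $a$ \emph{single} variables $z_1,\dots,z_a$. Fix positive constants $c_1,\dots,c_b$. A \emph{reading} is a vector $\rho\in\{1,2,3\}^b$. It acts on $S$ by the substitutions
\[ (x_k,y_k)\mapsto(\xi_k,\,1),\qquad (x_k,y_k)\mapsto(1,\,c_k\xi_k)\qquad\text{or}\qquad (x_k,y_k)\mapsto(\xi_k,\,c_k\xi_k), \]
according as $\rho_k$ is $1$, $2$ or $3$. We call $S$ \emph{foldable} if no step has a paired coordinate below $-1$, and all $3^b$ readings of $S$ give the same Laurent polynomial $S^\circ$. The model $S^\circ$ has dimension $r=a+b$ and is called the \emph{fold} of $S$. The first substitution shows that $|S^\circ|=|S|$.

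Let $\bp\in\mathbb{Z}^d$ have paired coordinates $(i_k,j_k)$. Define $\rho(\bp)\in\mathbb{Z}^r$ by replacing $(i_k,j_k)$ with $i_k$, $j_k$ or $i_k+j_k$, according as $\rho_k$ is $1$, $2$ or $3$, and keeping the single coordinates. Put
\[ c_\rho(\bp)=\prod_{k:\,\rho_k\neq1}c_k^{j_k},\qquad \sgn(\rho)=(-1)^{\#\{k:\,\rho_k=3\}}. \]
The reading $\rho$ turns a step $\bs$ of weight $w_{\bs}$ into a step $\rho(\bs)$ of weight $w_{\bs}c_\rho(\bs)$.

\begin{theorem}\label{thm:fold}
If $S$ is foldable, then for all $\bp\in\PP^d$ and $n\geq0$,
\begin{equation}\label{eq:fold}
u_S(\bp,n)=\sum_{\rho\in\{1,2,3\}^b}\sgn(\rho)\,c_\rho(\bp)\,u_{S^\circ}(\rho(\bp),n).
\end{equation}
\end{theorem}
\begin{proof}
Let $f(\bp,n)$ be the right hand side, for any $\bp\in\mathbb{Z}^d$. We check the conditions of Lemma~\ref{lem:rec}. If $\bp\in\PP^d$ then $\rho(\bp)\in\PP^r$ for every $\rho$, so
\[ f(\bp,0)=\prod_k\bigl(1+c_k^{j_k}-c_k^{j_k}\bigr)=1. \]

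The map $\rho$ is additive and $c_\rho$ is multiplicative. Since the reading $\rho$ of $S$ is $S^\circ$, we have for $\bp\in\PP^d$
\begin{align*}
\sum_{\bs}w_{\bs}\,c_\rho(\bp+\bs)\,u_{S^\circ}(\rho(\bp+\bs),n)
&=c_\rho(\bp)\sum_{\bs}w_{\bs}c_\rho(\bs)\,u_{S^\circ}(\rho(\bp)+\rho(\bs),n)\\
&=c_\rho(\bp)\,u_{S^\circ}(\rho(\bp),n+1).
\end{align*}
Each term of $f$ therefore satisfies the recurrence.

Finally, consider a point outside $\PP^d$ that is one step away from $\PP^d$. If one of its single coordinates is not positive, every term of $f$ vanishes there. Otherwise some $i_k$ or some $j_k$ is zero. If $i_k=0$, the terms with $\rho_k=1$ vanish and those with $\rho_k=2$ cancel those with $\rho_k=3$. If $j_k=0$, the terms with $\rho_k=2$ vanish and those with $\rho_k=1$ cancel those with $\rho_k=3$.
\end{proof}

In the plane the fold is a walk on a half-line, and the answer is algebraic.

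\begin{cor}\label{cor:plane}
Let $S(x,y)$ be a planar model, foldable with constant $c$. Let $X$ be the power series in $t$ without constant term that satisfies $X=t\cdot XS^\circ(X)$. Then for $i,j\geq1$,
\[ \sum_{n\ge0}u_S\bigl((i,j),n\bigr)t^n=\frac{(1-X^i)\bigl(1-(cX)^j\bigr)}{1-t|S|}. \]
\end{cor}
\begin{proof}
The series $X$ is well defined because $\xi S^\circ(\xi)$ is a polynomial. The series $h_q=(1-X^q)/(1-t|S|)$ satisfy $h_0=0$ and $h_q=1+t\sum_sw^\circ_sh_{q+s}$ for $q\geq1$, where the $w^\circ_s$ are the weights of $S^\circ$. By Lemma~\ref{lem:rec} they count the walks of $S^\circ$ starting at $q$. Equation~\eqref{eq:fold} then gives $h_i+c^jh_j-c^jh_{i+j}$, which factors as stated.
\end{proof}

\subsection{The counting series as a diagonal}
Let $\CT$ denote the constant term, and let $\Delta$ send a power series in $z_1,\dots,z_r,t$ to the series whose $n$th coefficient is its coefficient of $(z_1\cdots z_rt)^n$. If $P$ is a polynomial and $R$ is a Laurent polynomial with no exponent below $-1$, then
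\begin{equation}\label{eq:diag}
\sum_{n\ge0}\CT\bigl[P\,R^n\bigr]t^n=\Delta\left(\frac{P}{1-tz_1\cdots z_rR}\right).
\end{equation}
Diagonals of D-finite series are D-finite~\cite{Li88}, so this series is D-finite.

Call a model \emph{symmetric in $z$} if it is unchanged by $z\mapsto\oz$. For small steps, the fold is automatically symmetric in the folded variables.

\begin{lemma}\label{lem:sym}
Let $S$ have small steps and be foldable with $c_1=\dots=c_b=1$. Then for each $k$ we have $S^\circ=(\xi_k+\oxi_k)B+B'$, where $B$ and $B'$ do not involve $\xi_k$, and every monomial of $B$ occurs in $B'$.
\end{lemma}
\begin{proof}
Apply the first substitution to every pair but the $k$th, and write the result as $R(x,y)=\sum R_{ij}x^iy^j$. Then $R(\xi,1)=R(1,\xi)=R(\xi,\xi)$. Differentiating at $\xi=1$ gives $R_x=R_y=R_x+R_y$ at $(1,1)$, so $R_x(1,1)=0$. Hence $\xi$ and $\oxi$ have the same coefficient $B$ in $R(\xi,1)$.

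The polynomial $R(\xi,\xi)$ has no term in $\xi^2$, so $R_{1,1}=0$ and $B=R_{1,0}+R_{1,-1}$. The first summand contributes to the coefficient of $\xi^0$ in $R(1,\xi)$, and the second to that in $R(\xi,\xi)$. Both coefficients equal $B'$, and there is no cancellation because the weights are non-negative.
\end{proof}

\begin{prop}\label{prop:diag}
Let $S$ have small steps and be foldable with $c_1=\dots=c_b=1$. If $S^\circ$ is symmetric in $z_1,\dots,z_a$, then
\begin{equation}\label{eq:ct}
s_n=\CT\Bigl[\prod_{k=1}^b(1-\xi_k^2)\prod_{l=1}^a(1+z_l)\cdot(S^\circ)^n\Bigr].
\end{equation}
In particular, the counting series is the diagonal of a rational function.
\end{prop}
\begin{proof}
Let $R(z_1,\dots,z_r)$ be a model with small steps that is symmetric in every variable. The function
\[ f(\bp,n)=\sum_{\mathbf{m}\in\mathbb{Z}^r}\ \prod_k\sgn(p_k+m_k)\cdot[\bz^{\mathbf{m}}]R^n \]
satisfies the first two conditions of Lemma~\ref{lem:rec}. By symmetry it vanishes when some $p_k$ is zero, so it equals $u_R$ on $\PP^r$. Symmetry also allows us to replace $\sgn(p+m)$ by its even part in $m$, which is $1$ for $|m|<p$, is $\frac12$ for $|m|=p$, and is $0$ otherwise. Thus $u_R(\bp,n)=\CT[\prod_k\varphi_{p_k}(z_k)\,R^n]$, where in particular
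\[ \varphi_1(z)=1+\tfrac12(z+\oz),\qquad \varphi_2(z)=1+z+\oz+\tfrac12(z^2+\oz^2). \]
By Lemma~\ref{lem:sym} this applies to $R=S^\circ$. In Equation~\eqref{eq:fold} at $\bp=\bo$, each single variable contributes $\varphi_1(z_l)$, and each pair contributes
\[ 2\varphi_1(\xi_k)-\varphi_2(\xi_k)=1-\tfrac12\bigl(\xi_k^2+\oxi_k^{\,2}\bigr). \]
By symmetry these factors can be replaced by $1+z_l$ and $1-\xi_k^2$. The last claim follows from Equation~\eqref{eq:diag}.
\end{proof}

For $b=0$ this is the expression of~\cite{MM16}. For $b>0$ it covers the reflectable walks in the chamber $A_1^a\times A_2^b$, along with many walks that are not reflectable. The denominator in Equation~\eqref{eq:diag} has the same form as in~\cite{MM16}, so its zero set is again smooth.

\subsection{Asymptotic results}
Let $s^{(x)}$ denote the total weight of the steps of $S$ whose $x$-coordinate is $1$, and similarly for the other variables.

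\begin{theorem}\label{thm:asm}
Let $S$ be non-singular and satisfy the hypotheses of Proposition~\ref{prop:diag}. Then
\[ s_n=\frac{1}{2^b\pi^{(a+b)/2}}\prod_{k=1}^b\left(\frac{|S|}{s^{(x_k)}}\right)^{3/2}\prod_{l=1}^a\left(\frac{|S|}{s^{(z_l)}}\right)^{1/2}\cdot\frac{|S|^n}{n^{(a+3b)/2}}\,\bigl(1+O(1/n)\bigr). \]
\end{theorem}
\begin{proof}
Write Equation~\eqref{eq:ct} as an integral over the torus $\xi_k=e^{i\theta_k}$, $z_l=e^{i\theta'_l}$. By symmetry the amplitude is $\prod_k(1-\cos2\theta_k)\prod_l(1+\cos\theta'_l)$.

The modulus of $S^\circ$ reaches $|S|$ only where all its monomials take the same value. Two of these monomials have ratio $z_l^2$, and by Lemma~\ref{lem:sym} two have ratio $\xi_k$. At such a point, then, $\theta_k=0$ and $\theta'_l\in\{0,\pi\}$, and translation by the point changes $S^\circ$ at most by a sign. Near the origin,
\[ S^\circ=|S|-\sum_ks^{(x_k)}\theta_k^2-\sum_ls^{(z_l)}\theta_l'^{\,2}+O\bigl(\|(\theta,\theta')\|^4\bigr). \]
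Laplace's method gives the stated contribution from the origin, because
\[ \frac1{2\pi}\int_{\mathbb{R}}2\theta^2e^{-\lambda\theta^2}d\theta=\frac{1}{2\sqrt{\pi}\,\lambda^{3/2}},\qquad \frac1{2\pi}\int_{\mathbb{R}}2e^{-\lambda\theta^2}d\theta=\frac1{\sqrt{\pi\lambda}}. \]
The relative error is $O(1/n)$ since the integrand is even. At a point with some $\theta'_l=\pi$, the amplitude vanishes to at least two more orders, so its contribution is absorbed in the error term.
\end{proof}

\section{The angle of a model and the size of its group}\label{sec:group}

\subsection{Slices and angles}
Let $R(x,y)$ be a non-singular planar model. The function $R(e^\alpha,e^\beta)$ has a positive definite Hessian and tends to infinity with $(\alpha,\beta)$, so it has a unique critical point. If $H$ is the Hessian at that point, the \emph{correlation} and the \emph{angle} of $R$ are
\[ \corr(R)=\frac{H_{12}}{\sqrt{H_{11}H_{22}}},\qquad \theta(R)=\arccos\bigl(-\corr(R)\bigr). \]
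By the implicit function theorem they depend analytically on the weights. They do not change when $R$, $x$ or $y$ is multiplied by a positive constant.

\begin{example}
For the model $\alpha_1xy+\alpha_2\ox y+\alpha_3\ox\,\oy+\alpha_4x\oy$, opposite terms are equal at the critical point. Hence
\begin{equation}\label{eq:cor1}
\corr=\frac{\sqrt{\alpha_1\alpha_3}-\sqrt{\alpha_2\alpha_4}}{\sqrt{\alpha_1\alpha_3}+\sqrt{\alpha_2\alpha_4}}.
\end{equation}
If $xy$ and $\ox\,\oy$ have weight $\alpha$, and the other seven small steps (zero included) have weight $\beta$, then the critical point is $x=y=1$ and
\begin{equation}\label{eq:cor2}
\corr=\frac{\alpha-\beta}{\alpha+2\beta}.
\end{equation}
\end{example}

Let $\mF$ be the set of numbers $-\cos\theta$ such that $\theta\in\pi\mathbb{Q}$ and $\cos^2\theta$ has degree at most $16$ over $\mathbb{Q}$. It is finite, since there are finitely many roots of unity of bounded degree.

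\begin{lemma}\label{lem:F}
Let $R$ be a non-singular planar model with rational weights whose steps $(i,j)$ satisfy $i,j\geq-1$ and $i+j\leq2$. If $\theta(R)\in\pi\mathbb{Q}$, then $\corr(R)\in\mF$.
\end{lemma}
\begin{proof}
The critical point is an isolated common zero of $x^2yR_x$ and $xy^2R_y$, which are polynomials over $\mathbb{Q}$ of degree at most $4$. By B\'ezout's theorem it has at most $16$ conjugates. The number $\corr(R)^2$ is a rational function of this point with rational coefficients.
\end{proof}

A \emph{slice} of $S$ in $(z_j,z_k)$ is the planar model obtained by giving positive values to the other variables. Slices of a non-singular model are non-singular. The next lemma is the usual fixed point argument; compare~\cite{BM10,BBM21,GHR25}.

\begin{lemma}\label{lem:angle}
Let $S$ be a non-singular model with small steps and rational weights. If $\sigma_j\sigma_k$ has finite order, then all slices of $S$ in $(z_j,z_k)$ have the same correlation, and it belongs to $\mF$.
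\end{lemma}
\begin{proof}
Fix a slice $R$ and use logarithmic coordinates $(\alpha,\beta)$. The map $\sigma_j$ acts as $(\alpha,\beta)\mapsto(g(\beta)-\alpha,\beta)$ with $g$ analytic. It preserves $R$, so it fixes the critical point and its differential there preserves the quadratic form $H$. This differential negates the first basis vector and preserves the second coordinate. It is therefore the $H$-orthogonal reflection in the first basis vector. Likewise $\sigma_k$ gives the reflection in the second.

The two basis vectors make the angle $\pi-\theta(R)$ for the form $H$, so the product of the reflections is a rotation by $\pm2\theta(R)$. Hence $\theta(R)\in\pi\mathbb{Q}$ for every slice. By continuity the angle does not depend on the slice. Now apply Lemma~\ref{lem:F} to a slice with rational weights.
\end{proof}

\subsection{Few models have a finite group}

\begin{theorem}\label{thm:few}
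Let $\gamma=3(8/9)^{1/4}<3$. There is a constant $C$ such that, for all $d\geq4$, at most $\exp(Cd\gamma^d)$ models in $\mM_d$ have a finite group.
\end{theorem}
\begin{proof}
The idea is that each pair of coordinates imposes one algebraic relation on nine coefficients, and that disjoint pairs impose their relations independently.

\emph{1. A relation.} Let $W$ be the nine-dimensional space of Laurent polynomials in $x,y$ with exponents in $\{-1,0,1\}$. The non-singular models in $W$ with correlation in $\mF$ form a semi-algebraic cone $\mathcal{N}$. On the connected set of models with nine positive weights, the correlation is analytic, and it is not constant by Equation~\eqref{eq:cor2}. So $\mathcal{N}$ has empty interior. Consequently some non-zero homogeneous polynomial $\Pi$ on $W$ vanishes on $\mathcal{N}$. Let $D$ be its degree.

\emph{2. A good basis.} Given points $P_1,\dots,P_8$ with non-zero coordinates, let $\lambda(x,y)\in W$ be the determinant of the values of the nine monomials at $P_1,\dots,P_8,(x,y)$. It vanishes at $P_1,\dots,P_8$. The number $\Pi(\lambda)$ is a Laurent polynomial in the coordinates of these points, and we claim that it is not identically zero.

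Choose $\ell\in W$ with $\Pi(\ell)\neq0$ and $xy\ell$ irreducible of bidegree $(2,2)$. The elements of $W$ that vanish on the curve $\ell=0$ are the scalar multiples of $\ell$. Hence some eight points of this curve impose independent conditions on $W$. For these points $\lambda$ is a non-zero multiple of $\ell$, which proves the claim.

We may thus take $P_1,\dots,P_8\in\PP^2$ with $\Pi(\lambda)\neq0$, and then $P_9\in\PP^2$ with $\lambda(P_9)\neq0$. Let $\ell_1,\dots,\ell_9$ be the basis of $W$ dual to evaluation at $P_1,\dots,P_9$. Then $\ell_9$ is proportional to $\lambda$, and
\begin{equation}\label{eq:monic}
\Pi(v_1\ell_1+\dots+v_9\ell_9)=\Pi(\ell_9)\,v_9^D+(\text{terms of lower degree in }v_9),\qquad \Pi(\ell_9)\neq0.
\end{equation}

\emph{3. Reconstruction.} Put $k=\lfloor d/4\rfloor$. For $S\in\mM_d$ and $\nu\in\{1,\dots,9\}^k$, let $S_\nu$ be obtained by setting $(z_{2l-1},z_{2l})=P_{\nu_l}$ for $l=1,\dots,k$. It lies in the ring of Laurent polynomials in $z_{2k+1},\dots,z_d$, which is a domain. The array $(S_\nu)$ determines $S$.

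Suppose that $S$ has a finite group. Fix $l$ and all indices of $\nu$ except the $l$th, and let $v_1,\dots,v_9$ be the resulting nine entries of the array. Specializing all of the $k$ pairs but the $l$th turns $S$ into $\sum_iv_i\ell_i$. By Lemma~\ref{lem:angle} this lies in $\mathcal{N}$ for all positive values of $z_{2k+1},\dots,z_d$. Hence $\Pi(\sum_iv_i\ell_i)$ is the zero Laurent polynomial. By Equation~\eqref{eq:monic}, there are at most $D$ choices for $v_9$ once $v_1,\dots,v_8$ are known.

Now fill in the array in order of increasing $\nu_1+\dots+\nu_k$. Given the $8^k$ entries with no index equal to $9$, there are at most $D^{9^k}$ possible models.

\emph{4. Counting.} Let $h$ be the largest coordinate of $P_1,\dots,P_9$. Each $S_\nu$ has at most $3^{d-2k}$ coefficients. After multiplication by the $2k$ substituted values, each coefficient is an integer between $0$ and $(9h^4)^k$. The logarithm of the number of models with a finite group is therefore at most
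\[ 8^k\,3^{d-2k}\log\bigl((9h^4)^k+1\bigr)+9^k\log D=O\bigl(d\,3^d(8/9)^{d/4}\bigr). \qedhere\]
\end{proof}

\section{Models with an infinite group}\label{sec:inf}
Consider the tandem model and its reverse,
\[ T=x+\ox y+\oy,\qquad T^*=\ox+x\oy+y. \]
With $c=1$, all three readings of each of them equal $\xi+1+\oxi$. Accordingly,
\begin{equation}\label{eq:TT}
T-T^*=\ox\,\oy\,(1-x)(1-y)(x-y).
\end{equation}
The counting series cannot tell $T$ from $T^*$, but the group can.

\subsection{Lifting an arbitrary step set}
Let $m\geq1$, and let $K$ be either $\prod_{l=1}^m(z_l+\oz_l)$ or $\prod_{l=1}^m(z_l+1+\oz_l)$. For \emph{any} sum $A$ of distinct monomials of $K$, define the \emph{lift}
\[ S_A=T(x,y)\,A(\bz)+T^*(x,y)\,\bigl(K(\bz)-A(\bz)\bigr). \]
Recall that $M_n=\CT[(1-\xi^2)(\xi+1+\oxi)^n]$, and put $D_n=\CT[(1+z)(z+1+\oz)^n]$, the number of prefixes of Motzkin paths of length $n$.

\begin{prop}\label{prop:lift}
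The lift $S_A$ belongs to $\mM_{m+2}$, and the following hold.
\begin{enumerate}
\item Its counting series is the diagonal of a rational function and does not depend on $A$. For the two choices of $K$ we have, respectively, $s_n=M_n\binom{n}{\lfloor n/2\rfloor}^m$ and $s_n=M_nD_n^m$.
\item If its complete generating function is D-finite, then so is that of $A$.
\end{enumerate}
\end{prop}
\begin{proof}
The steps of $S_A$ are small, non-zero and of weight one. They span $\mathbb{R}^{m+2}$ and sum to zero, so the model is non-singular. The monomial $z_1\cdots z_m$ is multiplied by $T$ or by $T^*$. Using it three times, with $x,x,\ox y$ in the first case and $y,y,x\oy$ in the second, gives a walk from the origin to $(1,1,3,\dots,3)$. So $S_A\in\mM_{m+2}$.

The model is foldable with fold $(\xi+1+\oxi)K$, and (1) follows from Proposition~\ref{prop:diag}.

For (2), consider a walk of length $n$ whose final $x$-coordinate is $n$. The $(x,y)$-part of each step is $x$ or $x\oy$. Neither increases $y$, so $x\oy$ never occurs. The steps whose $(x,y)$-part is $x$ are exactly the monomials of $xA$. Hence
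\[ \sum_{n\ge0}t^n\,[x^nt^n]\,Q(x,0,\bz,t) \]
is the complete generating function of $A$. D-finite series are closed under specialization and diagonals~\cite{Li88,Li89}.
\end{proof}

\begin{theorem}\label{thm:four}
For every $d\geq4$ there is a model in $\mM_d$ whose counting series is the diagonal of a rational function, whose group is infinite, and whose complete generating function is not D-finite.
\end{theorem}
\begin{proof}
Take $m=d-2$, $K=\prod_l(z_l+\oz_l)$ and $A=(z_1z_2+\oz_1z_2+z_1\oz_2)\,z_3\cdots z_m$. The counting series of $S_A$ is a diagonal by Proposition~\ref{prop:lift}.

The counting series of $A$ is that of the quarter plane model $\{NE,NW,SE\}$, which Mishna and Rechnitzer~\cite{MR09} proved is not D-finite. So the complete generating function of $A$ is not D-finite, and neither is that of $S_A$.

The slice of $S_A$ in $(z_1,z_2)$ at $z_3=\dots=z_m=1$ is
\[ \alpha\,(z_1z_2+\oz_1z_2+z_1\oz_2)+\beta\,\oz_1\oz_2,\qquad \beta=2^{m-2}T^*,\quad \alpha=\beta+T-T^*. \]
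By Equation~\eqref{eq:cor1} its correlation vanishes exactly when $T=T^*$. By Equation~\eqref{eq:TT} this holds at $(x,y)=(1,1)$ and fails at $(2,3)$. The group is infinite by Lemma~\ref{lem:angle}.
\end{proof}

\begin{theorem}\label{thm:most}
For $d\geq4$, at least $2^{3^{d-2}}$ models in $\mM_d$ have a counting series which is the diagonal of a rational function. Among the models in $\mM_d$ with a D-finite counting series, the proportion having a finite group is at most $2^{-3^{d-2}}\exp(Cd\gamma^d)$, which tends to $0$.
\end{theorem}
\begin{proof}
Take $m=d-2$ and $K=\prod_l(z_l+1+\oz_l)$. The $2^{3^m}$ choices of $A$ give distinct lifts. Apply Proposition~\ref{prop:lift} and Theorem~\ref{thm:few}.
\end{proof}

\subsection{Examples}

\begin{example}
The model of Example~\ref{ex:main} is the case $d=4$ of Theorem~\ref{thm:four}. It has $|S|=12$, $s^{(x)}=4$ and $s^{(z_1)}=s^{(z_2)}=6$. Theorem~\ref{thm:asm} gives $s_n\sim(3/\pi)^{3/2}\,n^{-5/2}\,12^n$, in agreement with the exact formula.
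\end{example}

\begin{example}
Eight steps are enough. The model
\[ S=T\,z_1z_2+T^*\,\oz_1z_2+(z_1+\oz_1)\,\oz_2 \]
belongs to $\mM_4$. Its group is infinite, since by Equation~\eqref{eq:cor1} its slices in $(z_1,z_2)$ have the non-constant correlation $(\sqrt T-\sqrt{T^*})/(\sqrt T+\sqrt{T^*})$. Its fold is $(z_1+\oz_1)\bigl((\xi+1+\oxi)z_2+\oz_2\bigr)$. Sorting the walks of the fold by their number $k$ of up steps in $z_2$, Theorem~\ref{thm:fold} gives
\[ s_n=\binom{n}{\lfloor n/2\rfloor}\sum_{k\geq n/2}\left[\binom nk-\binom n{k+1}\right]M_k. \]
The counting series is therefore D-finite.
\end{example}

\begin{example}
Folding goes beyond exchanging $T$ and $T^*$. Let $\Sigma=T+T^*$ and $\Lambda=T-T^*$, and consider the weighted model
\[ S=2\,\Sigma(x_1,y_1)\,\Sigma(x_2,y_2)+\Lambda(x_1,y_1)\,x_2+x_1\,\Lambda(x_2,y_2). \]
Neither pair can be folded on its own. Reading both pairs at once kills the last two terms, so $S$ is foldable and $s_n=8^nM_n^2$.
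\end{example}

\section{Excursions}\label{sec:exc}
The usual proof that a model is not D-finite exhibits an irrational exponent in the asymptotics of its excursions. We now show that this can coexist with a D-finite counting series. Two published results are needed.

\begin{theorem}[Denisov and Wachtel {\cite[Theorem 6 and Section 1.5]{DW15}}, see also~\cite{DW19}]\label{thm:DW}
Suppose that $S(\bz)$ and $S(\oz_1,\dots,\oz_d)$ are non-degenerate, and that the differences of steps of $S$ generate $\mathbb{Z}^d$. Let $\mu$ be the minimum of $S(e^{\alpha_1},\dots,e^{\alpha_d})$, and let $H$ be the Hessian at the minimizer. Let $p$ be the degree of the positive homogeneous harmonic function on the cone $H^{-1/2}\mathbb{R}_+^d$ that vanishes on its boundary. Then $e_n\sim C\mu^nn^{-p-d/2}$ for some $C>0$.
\end{theorem}

For a half-line $p=1$. For a planar model the cone is a wedge of opening $\theta(S)$, and $p=\pi/\theta(S)$. If $H$ is block diagonal, the cone is an orthogonal product, the harmonic functions multiply, and the degrees add.

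\begin{theorem}[Andr\'e, Chudnovsky and Katz; see {\cite[Theorem 3]{BRS14}}]\label{thm:G}
If an integer sequence satisfies $e_n\sim C\mu^nn^{\alpha}$ with $C,\mu>0$ and $\alpha$ irrational, then its generating function is not D-finite.
\end{theorem}

The lifts of Section~\ref{sec:inf} have their minimum at $x=y=1$, where $T=T^*$. To move it we fold with a constant $\kappa\neq1$. Put
\[ U=\kappa x+\kappa\oy+\ox y+1,\qquad V=\ox+y+\kappa x\oy+\kappa. \]
With $c=\kappa$, all three readings of each of $U$ and $V$ equal $(1+\kappa\xi)(1+\oxi)$. To keep the weights equal to one, we will replace $\kappa$ by a step $\pm1$ in a new coordinate.

\begin{theorem}\label{thm:five}
For every $d\geq5$ there is a model in $\mM_d$ whose counting series is the diagonal of a rational function, whose group is infinite, and whose excursion series is not D-finite. In particular, its complete generating function is not D-finite.
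\end{theorem}
\begin{proof}
Let $m=d-3$, and put
\[ K=\prod_{l=1}^m(z_l+1+\oz_l),\qquad A=(z_1z_2+\oz_1\oz_2)\prod_{l=3}^m(z_l+1+\oz_l),\qquad S_\kappa=UA+V(K-A). \]
Let $S$ be the model in the variables $x,y,v,z_1,\dots,z_m$ obtained by setting $\kappa=v+\ov$. Its steps are small, non-zero and of weight one.

\emph{1. The counting series.} For real $\kappa>0$ the model $S_\kappa$ is foldable, with fold $(1+\kappa\xi)(1+\oxi)K$. The coordinates of this fold move independently. By Theorem~\ref{thm:fold}, the counting sequence of $S_\kappa$ is therefore $N_n(\kappa)D_n^m$, where $N_n(\kappa)$ is the counting sequence of the planar model $U$.

Let $\phi(\xi)=(1+\kappa\xi)(1+\xi)$ and $X=t\phi(X)$. Corollary~\ref{cor:plane} gives
\[ \sum_{n\ge0}N_n(\kappa)t^n=\frac{(1-X)(1-\kappa X)}{1-2(1+\kappa)t}=\phi(X). \]
Since $\phi-\xi\phi'=1-\kappa\xi^2$, Lagrange inversion yields
\[ N_n(\kappa)=\CT\bigl[(1-\kappa\xi^2)(1+\kappa\xi)^n(1+\oxi)^n\bigr]. \]

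These are identities between polynomials in $\kappa$. The coefficient of $\kappa^j$ counts the walks of $S_\kappa$ in which $j$ steps carry the factor $\kappa$. In $S$ these are exactly the steps that move the coordinate $v$, and there are $\CT[(1+v)(v+\ov)^j]$ ways to choose their signs so that this coordinate stays non-negative. By the symmetry in $v$ we may replace $(1+v)(v+\ov)$ by $(1+v)^2$ in the numerator. This gives
\[ s_n=\CT\Bigl[(1+v)\bigl(1-(1+v)\xi^2\bigr)\prod_{l=1}^m(1+z_l)\cdot R^n\Bigr],\qquad R=\bigl(1+(v+\ov)\xi\bigr)(1+\oxi)K. \]
The counting series is a diagonal by Equation~\eqref{eq:diag}.

\emph{2. The critical point.} Let $\omega=2^{1/3}$, and consider the point $x=1/\omega$, $y=\omega$, $v=z_1=\dots=z_m=1$. Here $\kappa=2$. The three non-constant terms of $U$ all equal $\omega^2$, and those of $V$ all equal $\omega$. So the derivatives of $U$ and $V$ in $x$ and $y$ vanish, and both have correlation $-1/2$ with equal diagonal Hessian entries.

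The model $S$ is symmetric in $v$ and in $z_3,\dots,z_m$, and it is unchanged when $z_1$ and $z_2$ are inverted together. Our point is therefore critical for $S$. Moreover the Hessian there, in logarithmic coordinates, is block diagonal, with blocks $(x,y)$, $(z_1,z_2)$ and $m-1$ single coordinates.

The first block has angle $\pi/3$. The second is given by Equation~\eqref{eq:cor2} with $\alpha=3\omega^2+1$ and $\beta=3\omega+2$. Its angle $\theta$ thus satisfies
\[ 2\cos\theta=\frac{2(\beta-\alpha)}{\alpha+2\beta}=\frac{2(\omega-1)^3}{5+6\omega+3\omega^2}. \]
The norm of $a_0+a_1\omega+a_2\omega^2$ from $\mathbb{Q}(\omega)$ to $\mathbb{Q}$ is $a_0^3+2a_1^3+4a_2^3-6a_0a_1a_2$. Hence $2\cos\theta$ has norm $8/125$ and is not an algebraic integer. It follows that $\theta/\pi$ is irrational.

\emph{3. Conclusion.} The differences of steps include the basis vectors for $z_1,\dots,z_m$. Modulo these they include the basis vectors for $x,y,v$, because $U$ contains $1$ and $V$ contains $\ox$, $y$ and $v$. So they generate $\mathbb{Z}^d$. Since $S$ also has a positive critical point, it is non-singular.

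The steps $xvz_1\cdots z_m$ and $y$ lead from the origin to $\bo$. So do the reverses of the steps $\oy\,\ov\,\oz_1\cdots\oz_m$ and $\ox$. Hence $S\in\mM_d$, and Theorem~\ref{thm:DW} applies with
\[ p=3+\frac\pi\theta+(m-1). \]
This is irrational, so the excursion series is not D-finite by Theorem~\ref{thm:G}. Finally, $\theta$ is the angle of a slice of $S$ in $(z_1,z_2)$, so the group is infinite by Lemma~\ref{lem:angle}.
\end{proof}

If weights $1$ and $2$ are allowed, the same proof with $\kappa=2$ and $m=2$ gives such a model in dimension four.

\section{Large steps in the quarter plane}\label{sec:large}
Theorem~\ref{thm:fold} puts no bound on forward steps. In the plane this makes foldable models very common: the steps with non-negative coordinates can be prescribed at will.

\begin{prop}\label{prop:any}
For every polynomial $P(x,y)$ with non-negative integer coefficients, there are polynomials $f$ and $g$ with non-negative integer coefficients such that the model $P(x,y)+f(x)\oy+g(y)\ox$ has an algebraic counting series.
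\end{prop}
\begin{proof}
By Corollary~\ref{cor:plane} it suffices to make the model foldable with $c=1$. This is a linear condition, so we may assume $P=x^iy^j$. Define $R(\xi)=\sum_{k=0}^{i+j}R_k\xi^k$ by
\[ R_{i+j}=1,\qquad R_{k-1}=2R_k-\delta_{k,i}-\delta_{k,j}\quad(1\le k\le i+j). \]
Every $R_k$ is at least $1$, by descending induction; if $k=i=j\geq1$, note that $R_k=2^i\geq2$. So $f=R-\xi^i$ and $g=R-\xi^j$ have non-negative coefficients.

The first two readings both equal $R+(R(1)-1)\oxi$. The third is $\xi^{i+j}+(2R-\xi^i-\xi^j)\oxi$, which by the recurrence is $R$ plus a constant multiple of $\oxi$. All three agree at $\xi=1$, so they are equal.
\end{proof}

Following~\cite{BBM21}, call two pairs of algebraic functions of $(x,y)$ adjacent if they share a coordinate and give the same value to $S$. The \emph{orbit} of $S$ is the set of pairs connected to $(x,y)$ by adjacencies.

\begin{theorem}\label{thm:plane}
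For a positive integer $c$, let
\[ S_c=c\,xy+(2c+c^2x+c^2x^2)\,\oy+(2c+y+y^2)\,\ox. \]
The counting series of $S_c$ is algebraic. For all sufficiently large $c$, the orbit of $S_c$ is infinite and its excursion series is not D-finite.
\end{theorem}
\begin{proof}
We have
\[ S_c(\xi,1)=S_c(1,c\xi)=S_c(\xi,c\xi)=c^2\xi^2+(c^2+c)\xi+2c+(2c+2)\oxi, \]
so the counting series is algebraic by Corollary~\ref{cor:plane}.

As $c\to\infty$,
\[ c^{-5/4}S_c\bigl(c^{-1/4}x,\,c^{1/2}y\bigr)\longrightarrow R=x(y+\oy)+(2+y^2)\ox. \]
The limit is non-singular, so $\corr(S_c)\to\corr(R)$. Its critical point satisfies $x^2=(2+y^2)/(y+\oy)$ and $3y^4+3y^2=2$. Thus $y^2=(\sqrt{33}-3)/6$, and
\[ 4\corr(R)^2=\frac{32\,y^4}{(2+y^2)(2+5y^2)}=\frac{36\sqrt{33}-196}{17}. \]
This is not an algebraic integer, so $\corr(R)\notin\mF$. Since $\mF$ is finite, $\corr(S_c)\notin\mF$ for all large $c$. For these $c$, Lemma~\ref{lem:F} shows that $\theta(S_c)/\pi$ is irrational.

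The model $S_c$ is non-singular and contains the steps $xy$, $\ox$ and $\oy$, so it and its reverse are non-degenerate. The differences of its steps generate $\mathbb{Z}^2$. By Theorems~\ref{thm:DW} and~\ref{thm:G}, its excursion series is not D-finite.

That an irrational angle forces an infinite orbit is shown in~\cite[Section 3]{BBM21}, and we recall the reason. Near the critical point, the equation $S_c(x',y)=S_c(x,y)$ has exactly one analytic solution other than $x'=x$, and likewise in the second variable. This defines two local involutions, whose differentials are the reflections in the proof of Lemma~\ref{lem:angle}. Their product has infinite order, and its iterates are distinct elements of the orbit.
\end{proof}

\section{Conclusion}\label{sec:conc}
A finite group is not necessary for a D-finite counting series, and in high dimension it accounts for a vanishing share of the models that have one. A classification by the group, or by the exponent of the excursions, therefore does not classify the number of walks.

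\subsection{Generalizations: other Weyl chambers}
We have folded only factors of type $A_2$. The formula of Doumerc and O'Connell~\cite{DO05} is stated for more general chambers, and it would be natural to find the conditions on projections under which it survives there. For a foldable model, the counting series is determined by the fold, so the group of the fold is a better guide than the group of the model. We do not know whether folding is the only source of D-finite counting series with an infinite group.

\subsection{What happens in dimension three?}
Our results leave $\mM_3$ open, and folding cannot help there. Comparing coefficients shows that a foldable model with small steps in dimension three has, after rescaling $x$ and $y$, the form $f(z)T+g(z)T^*+h(z)$. Its first two involutions are $x\mapsto\ox y$ and $y\mapsto x\oy$. They preserve both $T$ and $T^*$, so they commute with the third, and the group has order $12$. We conjecture that every model in $\mM_3$ with a D-finite counting series has a finite group, which would make the dimension in Theorem~\ref{thm:four} optimal.

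\subsection{Does D-finiteness always come from a diagonal?}
Melczer and Mishna~\cite{MM16} asked for a version of Christol's conjecture~\cite{Ch90} for lattice paths. We have not settled this question. Theorem~\ref{thm:most} does show that it cannot be settled for counting series by treating the models with a finite group, since those are almost none of the models concerned.

\end{document}
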